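\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\jj}{\mathsf{j}}

\title[Scattering solutions for the planar three-body problem]{Scattering solutions for the planar three-body problem: prescribed speeds and directions at negative energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the planar Newtonian three-body problem at any negative energy, we construct infinitely many entire solutions in which a prescribed body arrives from infinity and a prescribed body leaves, both with prescribed speed and direction. Parabolic ends are allowed. The masses are arbitrary, except that in an exchange the body shared by the two binaries is required to carry at most $5/6$ of the total mass. Binary collisions are regularized, and they are avoided for almost all data.
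\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Gravitational scattering is well understood in the $N$-centre problem, where the attracting bodies are held at rest. In the plane, Klein and Knauf \cite{KK} described the motion at positive energy. Boscaggin, Dambrosio and Papini \cite{BDP} proved that, for $N\ge2$, any two distinct directions are joined by a parabolic orbit realizing any given partition of the centres; see \cite{BDT} for the spatial case. Far less is known when the attracting bodies move and react to the incoming one.

This paper concerns the full \emph{planar three-body problem}
\begin{equation}\label{eqmain}
\ddot x_i=-\sum_{j\ne i}\frac{m_j(x_i-x_j)}{|x_i-x_j|^3},\qquad x_i\in\C,\quad m_i>0,\quad i=1,2,3,
\end{equation}
with the centre of mass at the origin. Let $M=m_1+m_2+m_3$, and let $\|\cdot\|$ be the mass norm. The energy
\[
h=\tfrac12\|\dot x\|^2-U(x),\qquad U(x)=\sum_{i<j}\frac{m_im_j}{|x_i-x_j|},
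\]
and the angular momentum $J$ are conserved. Solutions are continued through binary collisions by the Levi-Civita regularization. By Sundman's theorems, they can then end only in a triple collision, and only if $J=0$ (see \cite{SM}).

For $\{i,j,k\}=\{1,2,3\}$ with $i<j$, put
\[
q_k=x_j-x_i,\qquad X_k=x_k-\frac{m_ix_i+m_jx_j}{m_i+m_j}.
\]
We say that a solution has \emph{asymptotic data} $(k,v,\xi)\in\{1,2,3\}\times[0,\infty)\times\mathbb S^1$ at $+\infty$, or at $-\infty$, if in that limit
\[
q_k\ \text{is bounded},\qquad |X_k|\to\infty,\qquad |\dot X_k|\to v,\qquad \frac{X_k}{|X_k|}\to\xi .
\]
These are Chazy's hyperbolic-elliptic ($v>0$) and parabolic-elliptic ($v=0$) motions. At negative energy they are the only motions for which $\|x\|\to\infty$ \cite{Ch}. Our result is that the data at the two ends can be chosen independently.

\begin{theorem}\label{thmain}
Let $h<0$ and let $(k^\pm,v^\pm,\xi^\pm)\in\{1,2,3\}\times[0,\infty)\times\mathbb S^1$. If $k^-\ne k^+$, assume that the remaining body has mass at most $\frac56M$. Then \eqref{eqmain} has infinitely many entire solutions of energy $h$, distinct modulo time translations, with asymptotic data $(k^-,v^-,\xi^-)$ at $-\infty$ and $(k^+,v^+,\xi^+)$ at $+\infty$. For almost every $(v^-,v^+,\xi^-,\xi^+)$, infinitely many of them are collision-free.
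\end{theorem}

No relation between $v^-$ and $v^+$ is required, since the binary absorbs the difference in energy. Thus every deflection angle occurs together with every energy transfer, in fly-bys ($k^-=k^+$) as well as in exchanges ($k^-\neq k^+$). The case $v^\pm=0$ is the three-body counterpart of the theorem of \cite{BDP}: the ends are parabolic, the directions are prescribed, and the partitions are those into a binary and a single body.

To place the statement in context, recall that at positive energy one can prescribe the asymptotic velocities at \emph{one} end together with an initial configuration \cite{MV,PT}. The problem of prescribing them at both ends is discussed in \cite{DMMY} and is one of Montgomery's four open questions \cite{Mon}. It has been solved for planar strong forces \cite{LY} and studied in the isosceles problem \cite{Moe26}. For the restricted problem, see \cite{Yu,CY}. At negative energy, there are classical and recent constructions of orbits with prescribed \emph{types} of past and future evolution \cite{Al,Moe07,GMPS}, but they do not prescribe the two asymptotic velocities. We know of no earlier result that does so for all data in the unrestricted Newtonian problem with comparable masses.

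The proof is dynamical rather than variational. Our solutions make many revolutions near a very eccentric Euler solution, chosen to have one real and one elliptic pair of Floquet multipliers. The real pair controls the speeds: its unstable curve is close to the collinear ejection orbits, which reach every escape speed. The elliptic pair controls the directions: a small oscillation in this mode makes the configuration precess slowly, and the precession accumulates to any desired angle.

We use McGehee's blow-up \cite{McG} and Moeckel's idea of perturbing cycles of rest points to small angular momentum \cite{Moe89}. The alternation of elliptic and hyperbolic behaviour of eccentric Euler solutions is known \cite{MSS,HO,ZL}; we include the short argument that we need. The main new ingredients are the precession mechanism and a transversality property of the parabolic Euler solution (Lemma \ref{lemND}).

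We point out what is not obtained. The method needs repeated close approaches, so it says nothing about $h\ge0$, and it does not answer the positive-energy question of \cite{Mon}. The limiting ellipses of the binaries are not prescribed. Binary collisions are not excluded for a null set of data, which includes the parabolic ones. Finally, we do not know whether the mass restriction for exchanges is necessary.

\subsection{Plan of the paper}
Section \ref{sec2} studies the Euler solutions as $J\to0$, and Section \ref{sec3} builds the entire solutions. We first isolate the condition on the masses which is actually used.

Label the bodies so that $k^\pm\in\{1,3\}$ and $m_2\le\frac56M$. If $k^-=k^+$, it suffices to give the label $2$ to the lighter member of the binary. Let $c$ be the central configuration on the real axis with $c_1<c_2<c_3$. The operator
\[
(Ay)_i=\sum_{j\ne i}\frac{m_j(y_i-y_j)}{|c_i-c_j|^3}
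\]
on real centred configurations is symmetric for the mass product, and $Ac=\lambda c$ with $\lambda>0$. Write its other eigenvalue as $\lambda(1+\beta)$. We shall only need
\begin{equation}\label{spiral}
\beta>\tfrac18 .
\end{equation}

To verify this, scale $c$ so that $\ell_1=c_2-c_1$ and $\ell_2=c_3-c_2$ have sum $1$. The equations for a central configuration give $\lambda=m_1+m_3+m_2(\ell_1^{-2}+\ell_2^{-2})$ and
\[
\frac{m_1+m_2}{\ell_1^3}=\lambda+m_3(\ell_2^{-1}+\ell_2^{-2}),\qquad
\frac{m_2+m_3}{\ell_2^3}=\lambda+m_1(\ell_1^{-1}+\ell_1^{-2}).
\]
Computing the trace of $A$, and eliminating $\lambda$ from the first relation, we get
\begin{gather}
\beta=\frac{m_1(1+\ell_1^{-1}+\ell_1^{-2})+m_3(1+\ell_2^{-1}+\ell_2^{-2})}{m_1+m_3+m_2(\ell_1^{-2}+\ell_2^{-2})},\label{beta}\\
m_2\,\frac{\ell_2^3-\ell_1^3}{\ell_1^2\ell_2^2}=m_3(\ell_2^{-2}-\ell_2)-m_1(\ell_1^{-2}-\ell_1)\le m_3\ell_2^{-2}.\notag
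\end{gather}
By symmetry, assume $\ell_1\le\ell_2$. If $\ell_1\le\frac9{20}$, then $\ell_2^3-\ell_1^3\ge\frac1{10}(\ell_1^2+\ell_2^2)$, so $m_2(\ell_1^{-2}+\ell_2^{-2})\le10m_3\ell_2^{-2}$. Since $2\ell_2^{-2}<8\ell_2^{-1}$, \eqref{spiral} follows. If $\ell_1\ge\frac9{20}$, the numerator in \eqref{beta} exceeds $6(m_1+m_3)$. The denominator is less than $46(m_1+m_3)$, because $\ell_1^{-2}+\ell_2^{-2}<9$ and $m_2\le5(m_1+m_3)$. So \eqref{spiral} holds again.

From now on $h<0$ is fixed and $\|c\|=1$. Rescaling the masses and the time, we may also assume $\lambda=U(c)=1$.

\section{Eccentric Euler solutions}\label{sec2}

Let $(c,c^\perp)$ be an orthonormal basis of the real centred configurations, and write
\[
x=re^{i\theta}\,\frac{c+s\,c^\perp}{\sqrt{1+|s|^2}},\qquad s=s_1+is_2\in\C\cong\R^2 .
\]
With momenta $(p_r,J,p)$ conjugate to $(r,\theta,s)$, the Hamiltonian is
\[
\frac{p_r^2}2+\frac{J^2+|(1+|s|^2)p-iJs|^2}{2r^2}-\frac{V(s)}r,\qquad V(s)=\sqrt{1+|s|^2}\;U(c+sc^\perp).
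\]
The Hessian of $U$ at $c$ is $2A$ on real variations and $-A$ on imaginary ones. Hence
\[
V(s)=1+\tfrac12Ds\cdot s+O(|s|^3),\qquad D=\operatorname{diag}(3+2\beta,-\beta).
\]
For small $J>0$, the Euler solution is given by $s=p=0$ and $r=J^2/(1+e\cos\theta)$, where $e^2=1+2hJ^2$. Modulo rotations it is a periodic orbit $\gamma_J$. Denoting by $\jj$ the real matrix of multiplication by $i$, the linearized equation for $s$ along $\gamma_J$ is
\begin{equation}\label{hill}
s_{\theta\theta}+2\jj s_\theta=\frac{Ds}{1+e\cos\theta}.
\end{equation}

\subsection{The limit cycle}
Set $\nu=\sqrt r\,\dot r$ and $\omega=J/\sqrt r$, and let a prime denote the derivative in the time $\tau$ given by $dt=r^{3/2}d\tau$. With $W=|s'|^2/(1+|s|^2)^2$, the equations become
\begin{equation}\label{blow}
\begin{gathered}
\nu'=\tfrac12\nu^2+\omega^2+W-V(s),\qquad \omega'=-\tfrac12\nu\omega,\\
s''+\tfrac12\nu s'+2\omega\jj s'=Ds+O(|s|^2+|s'|^2).
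\end{gathered}
\end{equation}
This is an autonomous analytic system in $(\nu,\omega,s,s')\in\R^6$. The size $r$ satisfies $r'=\nu r$ and is recovered from the energy relation
\begin{equation}\label{energy}
\tfrac12(\nu^2+\omega^2+W)-V(s)=rh .
\end{equation}

In the invariant plane $s=s'=0$, the orbit $\gamma_J$ is the curve $\omega^2(2-\nu^2-\omega^2)=2|h|J^2$, $\omega>0$. As $J\to0$ it tends to the boundary $\K$ of the half-disc $\nu^2+\omega^2\le2$, $\omega\ge0$. The set $\K$ consists of the rest points $E_\pm=(\pm\sqrt2,0)$ and two connections: the \emph{homothetic orbit} $\omega=0$ from $E_+$ to $E_-$, and the \emph{parabolic orbit}
\[
(\nu,\omega)=\sqrt2(\sin u,\cos u),\qquad |u|<\pi/2,\qquad u'=\tfrac1{\sqrt2}\cos u,
\]
from $E_-$ to $E_+$.

The eigenvalues at $E_\pm$ are $\nu$, $-\nu/2$ and the roots of $z^2+\frac12\nu z=3+2\beta$ and of $z^2+\frac12\nu z=-\beta$. At each rest point, the positive root of the first equation exceeds $\sqrt2$, while all other eigenvalues have real part at most $\sqrt2$. We call this root the \emph{top rate}.

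Along the parabolic orbit, the linearized equation for $s$ reads
\begin{equation}\label{Eab}
\sigma_{uu}+4\jj\sigma_u=\frac{S(S-1)}{\cos^2u}\,\sigma,\qquad S=\operatorname{diag}(a,b),
\end{equation}
where $a(a-1)=6+4\beta$ and $b(b-1)=-2\beta$. We take $a>3$. By \eqref{spiral}, $b$ is non-real and $\operatorname{Re}b=\frac12$. We allow $\sigma\in\C^2$ and refer to \eqref{Eab} as $\mathrm E(a,b)$. The points $u=\pm\pi/2$ are regular singular, with exponents $a,1-a,b,1-b$ in the variable $\cos u$. The top rate corresponds to the exponent $a$ at $-\pi/2$, and to $1-a$ at $\pi/2$.

\begin{lemma}\label{lemND}
If $a>3$, no nonzero solution of $\mathrm E(a,b)$ is $O(\cos^au)$ as $u\to-\pi/2$ and $O(\cos^{1/2}u)$ as $u\to\pi/2$.
\end{lemma}

\begin{proof}
We use a matrix version of the factorization method \cite{IH}. Let $d=4/(a+b)$, so that $d(\jj S+S\jj)=4\jj$. Expanding the product shows that \eqref{Eab} is equivalent to
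\[
\big(\partial_u+S(-\tan u+d\jj)\big)\big(\partial_u+(\tan u+d\jj)S\big)\sigma=(1-d^2)S^2\sigma,
\]
that is, to the system
\[
\sigma_u+(\tan u+d\jj)S\sigma=S\psi,\qquad \psi_u+(-\tan u+d\jj)S\psi=(1-d^2)S\sigma .
\]
Applying $\partial_u+S(\tan u+d\jj)$ to the second equation, we find that $\psi$ solves $\mathrm E(a+1,b+1)$. The map $\sigma\mapsto\psi$ is injective, as $d$ is not real, and it loses at most one power of $\cos u$ at either endpoint. Now $\mathrm E(a+1,b+1)=\mathrm E(a+1,-b)$, and the same construction maps solutions of the latter into solutions of $\mathrm E(a+2,1-b)=\mathrm E(a+2,b)$.

A counterexample for $\mathrm E(a,b)$ therefore gives a nonzero solution of $\mathrm E(a+2,b)$ which is $O(\cos^{a-2}u)$ at $-\pi/2$ and $O(\cos^{-3/2}u)$ at $\pi/2$. The exponents are now $a+2,-a-1,b,1-b$. Since $a-2>\frac12$ and $-a-1<-\frac32$, this solution is again a counterexample. So it is enough to prove the lemma for large $a$, with $b$ fixed.

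In the time $\tau$, the equation is
\[
\sigma''+\tfrac12\nu\sigma'+2\omega\jj\sigma'=\operatorname{diag}(L^2,-\beta)\sigma,\qquad L^2=\tfrac12a(a-1).
\]
Put $Y=\sigma_1'+L\sigma_1$ and $Z=(\sigma_1'-L\sigma_1,\sigma_2,\sigma_2')$. With $C$ independent of $a$,
\[
(|Y|^2)'\ge2L|Y|^2-C(|Y|^2+|Z|^2),\qquad (|Z|^2)'\le C(|Y|^2+|Z|^2).
\]
For large $a$, the cone $|Y|>|Z|$ is thus forward invariant, and $|Y|$ increases in it. The solution with exponent $a$ at $-\pi/2$ is asymptotic to a multiple of $e^{a\tau/\sqrt2}(1,0)$, so it starts in this cone. It cannot tend to zero as $\tau\to+\infty$.
\end{proof}

\begin{proposition}\label{propdom}
There is $J_0>0$ such that, over the compact set $\K_0=\K\cup\bigcup_{0<J\le J_0}\gamma_J$, the linearized flow of \eqref{blow} has a continuous invariant splitting $E^{uu}\oplus F$ in which $E^{uu}$ is one-dimensional, is uniformly expanded, and dominates $F$.
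\end{proposition}

\begin{proof}
At $E_\pm$, let $E^{uu}$ be the eigenline of the top rate and $F$ the complementary spectral subspace. Along each connection, let $E^{uu}$ be the line of linearized solutions which decay at the top rate as $\tau\to-\infty$. Let $F$ be the hyperplane of those which do not grow at the top rate as $\tau\to+\infty$.

These spaces are transverse. On the parabolic orbit this is Lemma \ref{lemND}. On the homothetic orbit, $E^{uu}$ is spanned by a solution of $s_1''+\frac12\nu s_1'=(3+2\beta)s_1$ with $s_1,s_1'>0$ near $-\infty$. Both inequalities persist, so this solution does not decay at $+\infty$, and hence it grows at the top rate.

By transversality, both bundles converge at both ends of each connection to the corresponding spaces at $E_\pm$. Every orbit in $\K$ spends a bounded time outside given neighbourhoods of $E_\pm$, so we obtain expansion and domination over $\K$. Such a splitting extends to every compact invariant set in a small neighbourhood of $\K$.
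\end{proof}

By the strong unstable manifold theorem \cite{HPS}, each $P\in\K_0$ has a local strong unstable curve tangent to $E^{uu}$, and this curve depends continuously on $P$. Let $\mathcal H=\{\omega=0,\ 0\le\nu\le\sqrt2\}\subset\K$. Along $\mathcal H$, the bundle $E^{uu}$ has nonzero $s_1$-component. So, for $P\in\K_0$ near $\mathcal H$, we can parametrize these curves as
\begin{equation}\label{wuu}
w(P,\sigma),\qquad s_1=\sigma\in[-\sigma_0,\sigma_0],
\end{equation}
with $\sigma_0$ small and $w$ continuous.

For $P\in\mathcal H$, uniqueness of strong unstable curves shows that $w(P,\sigma)$ lies in the invariant \emph{collinear} set $\omega=s_2=s_2'=0$. Likewise, $r=0$ on $w(E_+,\cdot)$. For the other $P\in\mathcal H$ we have $r>0$ on $w(P,\cdot)$, because $r$ decays only like $e^{\sqrt2\tau}$ along the backward orbit of $P$, and the top rate is larger.

\subsection{Elliptic multipliers and precession}
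In the energy level $h$, take the section $p_r=0$ near the apocentre of $\gamma_J$, with coordinates $z=(s,p)$ and symplectic form $\Omega=dp\wedge ds$. Let $\mathcal P_J$ be the return map and $\Theta_J(z)$ the increment of $\theta$ during one return. Both are analytic in $(z,J)$, with $\mathcal P_J(0)=0$ and $\Theta_J(0)=2\pi$. The matrix $\M_J=D\mathcal P_J(0)$ is conjugate to the monodromy of \eqref{hill}.

\begin{proposition}\label{propell}
There are arbitrarily small $J>0$ for which the eigenvalues of $\M_J$ are $\Lambda^{\pm1}$ and $e^{\pm i\alpha}$, with $\Lambda$ real, $|\Lambda|>1$ and $\alpha/\pi$ irrational, and for which the following holds. If $\M_J\mathbf e=e^{i\alpha}\mathbf e$ and $\mathbf e\neq0$, then
\begin{equation}\label{prec}
\Theta_J(z)=2\pi+c_0|\zeta|^2+\operatorname{Re}(c_1\zeta^2)+O(|\zeta|^3)\quad\text{for }z=\zeta\mathbf e+\bar\zeta\bar{\mathbf e}+O(|\zeta|^2),
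\end{equation}
with $c_0\ne0$.
\end{proposition}

\begin{proof}
For $J\le J_0$, Proposition \ref{propdom} gives a simple real eigenvalue $\Lambda$, with $|\Lambda|>1$, which strictly dominates the others. Since $\M_J$ is symplectic, the others are $\Lambda^{-1}$ and a reciprocal pair, whose sum $T(J)$ is analytic in $J$.

Fix $\alpha\in(0,\pi)$ and consider the Hermitian form
\[
\int_{-\pi}^{\pi}\Big(|\sigma_\theta|^2+2\operatorname{Re}\langle\sigma_\theta,\jj\sigma\rangle+\frac{\langle D\sigma,\sigma\rangle}{1+e\cos\theta}\Big)d\theta
\]
on the functions $\sigma\in H^1([-\pi,\pi];\C^2)$ with $\sigma(\pi)=e^{i\alpha}\sigma(-\pi)$. For $e<1$ it has finite Morse index, and it is degenerate exactly when $e^{i\alpha}$ is an eigenvalue of $\M_J$. On $\sigma=(0,g)$, with $g$ compactly supported in $(-\pi,\pi)$, it equals $\int|g_\theta|^2-\beta|g|^2/(1+e\cos\theta)$.

For $e=1$, this potential is asymptotic to $2\beta/(\pi-\theta)^2$ at $\pi$, and $2\beta$ exceeds the Hardy constant $\frac14$. Hence there are infinitely many test functions with disjoint supports on which the form is negative. So the index tends to infinity as $e\to1$, and the form degenerates for $J$ arbitrarily small. Thus $T$ takes every value in $(-2,2)$ arbitrarily close to $J=0$. By Sard's theorem, we can take a regular value $2\cos\alpha$ with $\alpha/\pi$ irrational. Near the corresponding $J$, the angle $\alpha$ is an analytic function with $\partial_J\alpha\ne0$.

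The map $(z,J,\theta)\mapsto(\mathcal P_J(z),J,\theta+\Theta_J(z))$ preserves $\Omega+dJ\wedge d\theta$. Evaluating this form on $\partial_J$ and a vector $\delta z$ gives
\[
d_z\Theta_J(\delta z)=-\Omega\big(\partial_J\mathcal P_J(z),D\mathcal P_J(z)\delta z\big).
\]
Therefore $\Theta_J(z)=2\pi-\frac12\Omega((\partial_J\M_J)z,\M_Jz)+O(|z|^3)$, which is \eqref{prec} with $c_0=-\operatorname{Re}\Omega((\partial_J\M_J)\mathbf e,\M_J\bar{\mathbf e})$. Differentiate $\M_J\mathbf e=e^{i\alpha}\mathbf e$ in $J$ and pair the result with $\M_J\bar{\mathbf e}=e^{-i\alpha}\bar{\mathbf e}$. The terms containing $\partial_J\mathbf e$ cancel, and we obtain
\[
c_0=-i\,\partial_J\alpha\;\Omega(\mathbf e,\bar{\mathbf e})\ne0.\qedhere
\]
\end{proof}

\section{Entire scattering solutions}\label{sec3}

We now prove Theorem \ref{thmain}, in several steps. We fix $\bar v>0$ and treat simultaneously all data with $v^\pm\le\bar v$. All solutions have energy $h$ and $|J|<1$.

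\subsection{Preliminary estimates near infinity}\label{sub31}
Since $U\ge|h|$, the smallest mutual distance never exceeds $d_0=\sum_{i<j}m_im_j/|h|$. Fix $k$, write $X=X_k$, $q=q_k$, $\rho=|X|$, and let
\[
\mathcal O_k(R)=\{\rho\ge R,\ |q|\le d_0\}.
\]
For large $R$, a solution can enter or leave this region only through $\rho=R$. Inside it, $\ddot X=-MX/\rho^3+O(\rho^{-4})$. The energy relation bounds $|q||\dot q|$, so the conservation of $J$ bounds $G=X\wedge\dot X$. Consequently $\ddot\rho=-M\rho^{-2}+O(\rho^{-3})$. We fix $R$ so large that
\begin{equation}\label{concave}
-2M\rho^{-2}\le\ddot\rho\le-\tfrac12M\rho^{-2}\qquad\text{in }\mathcal O_k(R),
\end{equation}
and that $\mathcal O_k(R)$ misses the backward orbits of the points \eqref{wuu}, along which $r$ is bounded.

Let $\D_k$ be the set of initial conditions outside $\mathcal O_k(R)$ whose forward solution reaches $\mathcal O_k(R)$, and does so for the first time with $\dot\rho>0$. This set is open. For such a solution, let $t_*\le\infty$ be the first subsequent time at which $\dot\rho=0$, and set
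\[
\E_k=\lim_{t\to t_*}\Big(\frac{\dot\rho^2}2-\frac M\rho\Big),\qquad \xi_k=\lim_{t\to t_*}\frac X\rho .
\]

\begin{lemma}\label{lemcont}
The functions $\E_k$ and $\xi_k$ are well defined and continuous on $\D_k$. If $\E_k\ge0$, the solution has asymptotic data $(k,\sqrt{2\E_k},\xi_k)$ at $+\infty$.
\end{lemma}

\begin{proof}
If $t_*<\infty$, then $\E_k<0$, and $t_*$ is a simple zero of $\dot\rho$ by \eqref{concave}. Continuity at such a point is clear. If $t_*=\infty$, then $\rho\to\infty$, again by \eqref{concave}.

In both cases, let $t_1<t_*$ be a time after the first entry, and put $\rho_1=\rho(t_1)$. On $[t_1,t_*)$, the quantity $\frac12\dot\rho^2-M/\rho$ has derivative $\dot\rho\,O(\rho^{-3})$, so it varies by $O(\rho_1^{-2})$. The argument of $X$ varies by at most
\[
\int_{t_1}^{t_*}\frac{|G|}{\rho^2}\,dt\le C\big(\dot\rho(t_1)-\dot\rho(t_*)\big)\le C\big(\dot\rho(t_1)^2-\dot\rho(t_*)^2\big)^{1/2}\le C'\rho_1^{-1/2},
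\]
where we used \eqref{concave} twice. These bounds are uniform. Together with continuous dependence on bounded time intervals, they give existence and continuity of the limits when $t_*=\infty$. The last assertion follows since $G/\rho\to0$.
\end{proof}

\subsection{Passing to the collinear limit: asymptotic speeds}
For $J$ as in Proposition \ref{propell}, the fixed point $0$ of $\mathcal P_J$ has one-dimensional stable and unstable manifolds. We identify a point of the section with the initial condition having $\theta=0$.

\begin{proposition}\label{proparc}
Let $J$ be as in Proposition \ref{propell} and small enough, depending on $\bar v$. For $k=1,3$, the local unstable curve of $\mathcal P_J$ contains, arbitrarily near $0$, a compact arc in $\D_k$ with $\E_k<0$ at one end and $\E_k>\bar v^2/2$ at the other.
\end{proposition}

\begin{proof}
By symmetry we take $k=3$. Choose the orientation of $c^\perp$ so that increasing $s_1$ moves the shape towards the collision of bodies $1$ and $2$. Let $\Gamma$ be the path which follows $w(P,\sigma_0)$ as $P$ runs along $\mathcal H$ from $E_+$ to the point $P_0$ with $\nu=0$, and then follows $w(P_0,\sigma)$ as $\sigma$ decreases to $0$. Apart from its initial point, $\Gamma$ consists of initial conditions for collinear solutions with $x_1\le x_2\le x_3$. Its final point is on the homothetic orbit.

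For collinear solutions, $\rho$ is comparable to $r$. As long as $x_2<x_3$ we have $\ddot\rho\le-C^{-1}\rho^{-2}$, and this remains true across collisions of $1$ and $2$. A collision of $2$ and $3$ is preceded by $\dot\rho\to-\infty$. Let $Z$ be the set of points of $\Gamma$, with $r>0$, whose solution satisfies $\dot\rho>0$ for all $t\ge0$. (Concavity is used similarly in the study of the collinear problem, cf. \cite{McG,MW}.)

\emph{The set $Z$ is closed in $\{r>0\}$ and is contained in $\D_3$.} Along a limit of solutions from $Z$, the function $\rho$ is nondecreasing. This excludes a triple collision and a collision of $2$ and $3$, and strict concavity then gives $\dot\rho>0$. Along a solution from $Z$ we have $\rho\to\infty$, so eventually one fixed gap stays below $d_0$. It cannot be $x_3-x_2$, since $\ddot\rho$ would then be bounded away from zero. Thus the solution belongs to $\D_3$.

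\emph{The points of $\Gamma$ near its initial point belong to $Z$, and $\E_3$ tends to $+\infty$ there.} The orbit of $w(E_+,\sigma_0)$ lies on the collinear triple collision manifold. McGehee \cite{McG} proved that, after regularization of the binary collisions, $\nu$ is a proper function on this manifold, and that the flow is gradient-like with respect to $\nu$, with $E_\pm$ as its only rest points. So $\nu>\sqrt2$ and $\nu\to\infty$ along our orbit. By \eqref{energy}, $V\ge\nu^2/2>1$. Hence the shape never returns to $s=0$, and $q/\rho\to0$.

Now $\nu\sqrt r=r\dot r$ is a linear combination of $\rho\dot\rho$ and $q\dot q$ with constant positive coefficients, and $|q\dot q|\le C\sqrt q$. It follows that $\sqrt\rho\,\dot\rho\to\infty$. Given a large $L$, every solution starting near the initial point of $\Gamma$ therefore reaches, with no collision of $2$ and $3$, a state where
\[
q<\rho/2,\qquad \rho\dot\rho^2\ge L,\qquad \dot\rho>0 .
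\]
The value $\rho_0$ of $\rho$ at that state tends to $0$ as the starting point tends to the initial point of $\Gamma$.

As long as $q\le\rho/2$ we have $\ddot\rho\ge-C\rho^{-2}$, so $\dot\rho^2\ge(L-2C)/\rho_0\ge L/(2\rho_0)$. The kinetic energy is less than $U$, so this forces $q\le C'\rho_0/L<\rho/2$. These inequalities therefore persist for all later times. By concavity, $\dot\rho>0$ at the earlier times too. The point belongs to $Z$, and $\E_3\ge L/(4\rho_0)$.

The final point of $\Gamma$ is not in $Z$. So the maximal initial piece of $\Gamma$ contained in $Z$ ends at a point of $Z$, beyond which there are arbitrarily close points not in $Z$. These points lie in $\D_3$ and have $\dot\rho>0$ until they enter $\mathcal O_3(R)$. Since they are not in $Z$, they have $\E_3<0$. We have found a compact subpath of $\Gamma$ in $\D_3$ which runs from $\E_3>\bar v^2/2$ to $\E_3<0$.

On this subpath, replace each base point $P\in\mathcal H$ by the nearby point of $\gamma_J$ with the same $\nu$. By the continuity of $w$ and Lemma \ref{lemcont}, for small $J$ the new path has the same properties. It lies in the unstable manifold of $\gamma_J$. Flowing backwards for a continuously varying time, we move it into the local unstable curve of $\mathcal P_J$, as near to $0$ as we wish. This does not change $\E_3$. The image is an interval, and it contains the required arc.
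\end{proof}

The symmetry $x(t)\mapsto\overline{x(-t)}$ preserves $h$, $J$, $\gamma_J$ and the section, and it conjugates $\mathcal P_J$ to its inverse. So the same statement holds for the stable curve and the backward analogues of $\D_k,\E_k,\xi_k$. We now fix $J$ and omit it from the notation. We write $\D^+,\E^+$ for the forward objects with $k=k^+$, and $\D^-,\E^-$ for the backward objects with $k=k^-$.

\subsection{Asymptotic directions}\label{sub33}
Choose $\mathcal C^5$ coordinates $(y^-,y^+,\zeta)\in\R\times\R\times\C$ near $0$ in the section, with the following properties:
\begin{itemize}
\item $\{y^+=0\}$ and $\{y^-=0\}$ are local centre-stable and centre-unstable manifolds;
\item the $y^-$-axis and the $y^+$-axis are the stable and the unstable curve;
\item on the centre manifold, $\zeta$ is as in \eqref{prec}, and the area-preserving map $\mathcal P$ is in Birkhoff normal form up to order three.
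\end{itemize}
Along an orbit $z_l=\mathcal P^l(z_0)$, with $\epsilon_l=|y_l^+|+|y_l^-|$, we then have
\begin{equation}\label{nf}
\zeta_{l+1}=e^{i\alpha}\zeta_l+O(|\zeta_l|^3+\epsilon_l),\qquad |\zeta_{l+1}|=|\zeta_l|+O(|\zeta_l|^4+\epsilon_l).
\end{equation}
Cutting off its nonlinear part, we extend $\mathcal P$ from a small ball to a diffeomorphism of $\R^4$ which is $\mathcal C^1$-close to its linear part and preserves $\{y^\pm=0\}$. Then, for some $\eta<1$,
\[
|y^+_{l+1}|\ge\eta^{-1}|y^+_l|,\qquad|y^-_{l+1}|\le\eta|y^-_l|
\]
everywhere. Fix a small $\delta>0$, and let $I^\pm\subset(-\delta,\delta)$ be the arcs of the two axes provided by Proposition \ref{proparc}.

Given $K>0$, $\varphi\in\R$ and a large integer $n$, consider the orbits of the points
\[
z_0=\big(y^-,y^+,\sqrt{\kappa/n}\,e^{i\varphi}\big),\qquad (y^-,y^+,\kappa)\in B=[-\delta\eta^n,\delta\eta^n]^2\times[0,K].
\]
Suppose that $|y_n^+|\le\delta$. Then $\epsilon_l\le2\delta\eta^{n-l}$ for $0\le l\le n$. By induction, \eqref{nf} gives
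\begin{equation}\label{amp}
\big||\zeta_l|-\sqrt{\kappa/n}\big|\le C\delta\eta^{n-l}+CK^2/n,\qquad0\le l\le n,
\end{equation}
provided $\delta$ is small and $n\ge n(K)$. In particular, this piece of orbit stays in the ball where $\mathcal P$ has not been modified. Any limit of points $z_n$, as $n\to\infty$, has a backward orbit which stays in the ball and tends to $0$ exponentially. Hence
\begin{equation}\label{near}
z_n-(0,y_n^+,0)\to0\qquad\text{uniformly as }n\to\infty .
\end{equation}

By \eqref{amp}, $\sum_{l=0}^{n-1}|\zeta_l|^2=\kappa+O(1)$ and $\sum_{l=0}^{n-1}(|\zeta_l|^3+\epsilon_l)=O(1)$. Squaring the first relation in \eqref{nf} and summing gives $(e^{2i\alpha}-1)\sum_{l=0}^{n-1}\zeta_l^2=O(1)$. So \eqref{prec} yields
\begin{equation}\label{sum}
\sum_{l=0}^{n-1}\Theta(z_l)=2\pi n+c_0\kappa+O(1).
\end{equation}
Here the bounds $O(1)$ are \emph{independent of $K$} once $n\ge n(K)$. The corresponding statements hold for $-n\le l\le0$ whenever $|y^-_{-n}|\le\delta$.

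Let $B_0\subset B$ be the closed set where $y_n^+\in I^+$ and $y_{-n}^-\in I^-$. By \eqref{near}, for large $n$ and parameters in $B_0$, the points $z_{\pm n}$ lie in fixed compact convex neighbourhoods of $I^\pm$ contained in $\D^\pm$. On these neighbourhoods, choose continuous arguments $\phi^\pm$ of the forward and backward directions of Lemma \ref{lemcont}. The angle from the backward direction of the solution to its forward direction is
\[
\Delta=\phi^+(z_n)-\phi^-(z_{-n})+\sum_{l=-n}^{n-1}\Theta(z_l).
\]
By \eqref{sum}, the continuous function $g=\Delta-4\pi n-2c_0\kappa$ satisfies $|g|\le C_0$ on $B_0$, with $C_0$ independent of $K$. Extend $g$ continuously to $B$ with the same bound, and fix $K$ with $|c_0|K>C_0+\pi$. Choose $\Delta_0\equiv\arg(\xi^+/\xi^-)$ modulo $2\pi$, of the same sign as $c_0$ and with $C_0<|\Delta_0|\le C_0+2\pi$. Then
\[
F^0=2c_0\kappa+g-\Delta_0
\]
has opposite signs on the faces $\kappa=0$ and $\kappa=K$.

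Next, enlarge $I^+$ slightly to an interval $\tilde I\subset(-\delta,\delta)$ contained in $\D^+$. We can do this so that, on the closures of the two added pieces, $\E^+<0$ on one and $\E^+>\bar v^2/2$ on the other. Let $\chi\ge0$ be continuous, supported in $\tilde I$ and equal to $1$ on $I^+$. Let $\Pi$ be the nearest-point projection of $\R$ onto $I^+$. On $B$, define
\[
F^+=\pm\chi(y_n^+)\big(\E^+(z_n)-\tfrac12(v^+)^2\big)+y_n^+-\Pi(y_n^+),
\]
with the sign chosen so that the first term is nonnegative on the right-hand piece. By \eqref{near}, for large $n$ the function $F^+$ is well defined and continuous. It vanishes only if $y_n^+\in I^+$ and $\E^+(z_n)=\frac12(v^+)^2$. On the faces $y^+=\pm\delta\eta^n$ we have $|y_n^+|\ge\delta$, with opposite signs of $y_n^+$, so $F^+$ has opposite signs there. Define $F^-$ in the same way from $z_{-n}$.

By the Poincar\'e--Miranda theorem, $(F^-,F^+,F^0)$ has a zero in the interior of $B$, and this zero belongs to $B_0$. By Lemma \ref{lemcont}, the corresponding solution is entire, with escaping bodies $k^\pm$ and speeds $v^\pm$. The angle between its two directions is $\Delta_0$ modulo $2\pi$. After a rotation, these directions are $\xi^-$ and $\xi^+$. Notice that the construction works for every $n\ge n_0$, where $n_0$ is independent of $\varphi$, of $\xi^\pm$ and of $v^\pm\le\bar v$.

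\subsection{Avoiding collisions}
We need one more regularity property.

\begin{lemma}\label{lemlip}
On $\{\E_k>0\}$, the limit of $\dot X_k$ is a locally Lipschitz function of the initial condition.
\end{lemma}

\begin{proof}
It suffices to consider solutions which are already far in $\mathcal O_k(R)$ and close to a given one. Set $q=f^2$, $dt=|f|^2d\varsigma$ and $\varrho=1/\rho$. Let $\mathcal I$ consist of $G$ and the asymptotic velocity of the Kepler hyperbola osculating $X$. On the outgoing branch, $X/\rho$ and $\dot X$ are smooth functions of $(\mathcal I,\varrho)$ up to $\varrho=0$. Use the conservation of $h$ to express the energy of the binary. The regularized equations take the form
\[
\mathcal I_\varsigma=\varrho^3F_1,\qquad \varrho_\varsigma=-\varrho^2|f|^2F_2,\qquad f_{\varsigma\varsigma}=-\Xi(\mathcal I)f+\varrho^3F_3 .
\]
Here $F_1,F_2,F_3$ are smooth functions of $(f,\mathcal I,\varrho)$, $F_2=\dot\rho>0$, and $\Xi>0$. The oscillator $f$ has amplitude bounded away from $0$ and $\infty$, so $t$ grows linearly with $\varsigma$. Starting at $\varsigma=1$, we get $\varrho\le C/\varsigma$ and $\mathcal I-\mathcal I_\infty=O(\varsigma^{-2})$, locally uniformly.

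Consider a solution $(\delta\mathcal I,\delta\varrho=\varrho y,\delta f)$ of the variational equations with initial data of norm $1$. It satisfies
\begin{gather*}
\delta\mathcal I_\varsigma=O(\varsigma^{-3})(|\delta f|+|\delta\mathcal I|+|y|),\\
y_\varsigma=-\varrho|f|^2F_2\,y+O(\varsigma^{-1})(|\delta f|+|\delta\mathcal I|)+O(\varsigma^{-2})|y|,\\
\delta f_{\varsigma\varsigma}+\Xi(\mathcal I_\infty)\delta f=O(|\delta\mathcal I|)+O(\varsigma^{-2})(|\delta f|+|y|).
\end{gather*}
Let $N(\varsigma)$ be the maximum over $\varsigma_1\in[1,\varsigma]$ of $1+|\delta\mathcal I(\varsigma_1)|+|\delta f(\varsigma_1)|/\varsigma_1$. The first term in the equation for $y$ is a damping term, so $|y|\le C\varsigma N$. The first equation, and then the third, give
\[
N(\varsigma)\le C+C\int_1^\varsigma\varsigma_1^{-2}N(\varsigma_1)\,d\varsigma_1 .
\]
By Gronwall's lemma, $N$ is bounded. Thus the functions $\mathcal I(\varsigma)$ are locally uniformly Lipschitz in the initial data, and so is their limit.
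\end{proof}

The regularized level $(h,J)$ is five-dimensional modulo rotations, and the binary collision states form a three-dimensional submanifold of it. So the solutions having a collision form an invariant null set, whose trace on the section is also null. Fix $n$. By Fubini's theorem in polar coordinates for $\zeta$, we can choose $\varphi$ so that the parameters in $B_0$ which lead to a collision form a null set.

By Lemma \ref{lemlip}, the map $(\E^-,\E^+,\Delta)$ is locally Lipschitz on the part of $B_0$ where $\E^\pm>0$ and $\kappa>0$. Its domain and its target both have dimension three, so it sends null sets to null sets. Therefore, for almost all data with $0<v^\pm\le\bar v$, the solution found in Subsection \ref{sub33} is collision-free.

\subsection{Conclusion}
The solution associated with $n$ makes $2n$ consecutive revolutions near $\gamma_J$. So the time it spends in a fixed bounded region tends to infinity with $n$. For any single solution with asymptotic data at both ends, this time is finite. Hence every infinite set of values of $n$ gives infinitely many solutions which are distinct modulo time translations. Discarding the union of the exceptional null sets over all $n$ and all $\bar v\in\mathbb N$ gives the last assertion of Theorem \ref{thmain}. \qed

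\begin{remark}
The masses entered only through \eqref{spiral}. The theorem therefore holds for an exchange whenever the number $\beta$ in \eqref{beta}, computed with the shared body in the middle, exceeds $1/8$. When $\beta\le1/8$, the index argument of Proposition \ref{propell} is no longer available.
\end{remark}

\begin{remark}
Any two directions in $\R^3$ lie in a common plane, so Theorem \ref{thmain} holds as stated for the spatial three-body problem. In both settings, the angular momentum of the solutions can be taken nonzero and arbitrarily small.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} V.M. Alekseev, \emph{Final motions in the three-body problem and symbolic dynamics}, Russian Math. Surveys 36 (1981), 181--200.

\bibitem{BDP} A. Boscaggin, W. Dambrosio and D. Papini, \emph{Parabolic solutions for the planar $N$-centre problem: multiplicity and scattering}, arXiv:1704.01307.

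\bibitem{BDT} A. Boscaggin, W. Dambrosio and S. Terracini, \emph{Scattering parabolic solutions for the spatial $N$-centre problem}, Arch. Ration. Mech. Anal. 223 (2017), 1269--1306.

\bibitem{Ch} J. Chazy, \emph{Sur l'allure du mouvement dans le probl\`eme des trois corps quand le temps cro\^{\i}t ind\'efiniment}, Ann. Sci. \'Ecole Norm. Sup. 39 (1922), 29--130.

\bibitem{CY} K.-C. Chen and G. Yu, \emph{Marchal-type lemmas for the restricted $(N+1)$-body problem with their applications}, arXiv:2610.22849.

\bibitem{DMMY} N. Duignan, R. Moeckel, R. Montgomery and G. Yu, \emph{Chazy-type asymptotics and hyperbolic scattering for the $n$-body problem}, Arch. Ration. Mech. Anal. 238 (2020), 255--297.

\bibitem{GMPS} M. Guardia, P. Mart\'{\i}n, J. Paradela and T.M. Seara, \emph{Hyperbolic dynamics and oscillatory motions in the 3 body problem}, arXiv:2207.14351.

\bibitem{HPS} M.W. Hirsch, C.C. Pugh and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

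\bibitem{HO} X. Hu and Y. Ou, \emph{Collision index and stability of elliptic relative equilibria in planar $n$-body problem}, Comm. Math. Phys. 348 (2016), 803--845.

\bibitem{IH} L. Infeld and T.E. Hull, \emph{The factorization method}, Rev. Modern Phys. 23 (1951), 21--68.

\bibitem{KK} M. Klein and A. Knauf, \emph{Classical planar scattering by Coulombic potentials}, Springer, 1992.

\bibitem{LY} J. Lie and G. Yu, \emph{Hyperbolic scattering in the planar $n$-body problem with homogeneous strong force potentials}, arXiv:2611.02781.

\bibitem{MV} E. Maderna and A. Venturelli, \emph{Viscosity solutions and hyperbolic motions: a new PDE method for the $N$-body problem}, Ann. of Math. 192 (2020), 499--550.

\bibitem{MSS} R. Mart\'{\i}nez, A. Sam\`a and C. Sim\'o, \emph{Stability diagram for 4D linear periodic systems with applications to homographic solutions}, J. Differential Equations 226 (2006), 619--651.

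\bibitem{McG} R. McGehee, \emph{Triple collision in the collinear three-body problem}, Invent. Math. 27 (1974), 191--227.

\bibitem{MW} K.R. Meyer and Q. Wang, \emph{The collinear three-body problem with negative energy}, J. Differential Equations 119 (1995), 284--309.

\bibitem{Moe89} R. Moeckel, \emph{Chaotic dynamics near triple collision}, Arch. Rational Mech. Anal. 107 (1989), 37--69.

\bibitem{Moe07} R. Moeckel, \emph{Symbolic dynamics in the planar three-body problem}, Regul. Chaotic Dyn. 12 (2007), 449--475.

\bibitem{Moe26} R. Moeckel, \emph{Scattering in the positive energy isosceles three-body problem}, arXiv:2602.17506.

\bibitem{Mon} R. Montgomery, \emph{Four open questions for the $N$-body problem}, Cambridge University Press.

\bibitem{PT} D. Polimeni and S. Terracini, \emph{On the existence of minimal expansive solutions to the $N$-body problem}, Invent. Math. 238 (2024), 585--635.

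\bibitem{SM} C.L. Siegel and J.K. Moser, \emph{Lectures on celestial mechanics}, Springer, 1971.

\bibitem{Yu} G. Yu, \emph{Scattering in the planar restricted $(N+1)$-body problem}, arXiv:2211.00916.

\bibitem{ZL} Q. Zhou and Y. Long, \emph{Maslov-type indices and linear stability of elliptic Euler solutions of the three-body problem}, Arch. Ration. Mech. Anal. 226 (2017), 1249--1301.

\end{thebibliography}

\end{document}
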